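# The sharp correlation condition for a percolation transition in Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the covariance of a Gaussian field must decay to force a non-trivial level-set percolation transition. In dimensions $d\ge3$, the bound $\operatorname{Cov}(f(x),f(y))\le\kappa(|x-y|)$ forces a finite critical level if and only if $\int^\infty\sqrt{\kappa(r)/\log r}\,dr/r<\infty$. The main tool is a sprinkled decoupling inequality with Gaussian error for arbitrary Gaussian vectors, which answers a question of Muirhead. It also gives the optimal general bound on subcritical connection probabilities, including stretched-exponential decay for the random plane wave at every subcritical level.

## 1. Introduction

Let $d\ge2$. We write $|x|$ for the sup norm and $B(x,r)$ for its closed balls. A *field* is a centred Gaussian field on $\mathbb Z^d$, or a continuous one on $\mathbb R^d$, such that
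$$\mu(f):=\sup_{z\in\mathbb Z^d}\mathbb E\sup_{B(z,1)}|f|<\infty .$$
Stationarity is not assumed. The critical level is
$$h_c=\sup\{h:\ \mathbb P(\{f>h\}\text{ has an unbounded component})>0\}.$$
Throughout, $\kappa:[0,\infty)\to(0,\infty)$ is non-increasing. A field is *$\kappa$-bounded* if $\operatorname{Cov}(f(x),f(y))\le\kappa(|x-y|)$ for all $x,y$.

### Previous results

The problem of deciding when $h_c$ is finite goes back to Molchanov and Stepanov [7], who treated stationary fields with integrable covariance. Finiteness for the Gaussian free field in all dimensions $d\ge3$ is due to Rodriguez and Sznitman [11]. Muirhead and Severo [10, Prop. 1.9] reached covariance $(\log r)^{-\gamma}$ with $\gamma>1$, for smooth isotropic fields with regularly varying covariance and a suitable local–global decomposition.

The best result I know that assumes only a bound on the covariance is due to Muirhead [8]. It requires $|\operatorname{Cov}|\le C(\log r)^{-\gamma}$ with $\gamma>3$. His proof rests on the following inequality. If $X$ is a Gaussian vector and $A_1,A_2$ are increasing events depending on coordinate sets $I_1,I_2$, then
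$$\mathbb P(X\in A_1\cap A_2)\le \mathbb P(X+\varepsilon\in A_1)\,\mathbb P(X+\varepsilon\in A_2)+C\kappa_{12}/\varepsilon^2. \tag{1}$$
Here $\kappa_{12}=\max_{i\in I_1,j\in I_2}|\operatorname{Cov}(X_i,X_j)|$, and a scalar is added to every coordinate. He asked [8, Question 1.6] whether the error can be replaced by $c_1e^{-c_2\varepsilon^2/\kappa_{12}}$ with universal constants.

In the plane, Muirhead, Rivera and Vanneuville [9] proved $h_c=0$ for smooth isotropic fields under very weak decay. For the random plane wave they bounded subcritical crossing probabilities at scale $R$ by $Ce^{-c\sqrt{\log R}}$. Renormalising with (1) gives at best a polynomial bound. They asked which conditions give exponential decay [9, §1.5.3].

### New results

**Theorem 1 (decoupling).** Let $X_1,\dots,X_n$ be jointly Gaussian vectors. For $a\ne b$, let $\kappa_{ab}\ge0$ satisfy $\operatorname{Cov}(X_{a,i},X_{b,j})\le\kappa_{ab}$ for all $i,j$. Let $J>0$ satisfy $\sum_{b\ne a}\kappa_{ab}\le J$ for all $a$. Then, for all increasing Borel sets $A_a$ and all $\varepsilon>0$,
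$$\mathbb P(X_a\in A_a\text{ for all }a)\le\prod_{a=1}^n\Big(\mathbb P(X_a+\varepsilon\in A_a)+e^{-\varepsilon^2/(2J)}\Big). \tag{2}$$
The same holds when the $X_a$ are restrictions of a continuous Gaussian field to compact sets.

For $n=2$, this replaces the error in (1) by $3e^{-\varepsilon^2/(2\kappa_{12})}$. So the answer to Muirhead's question is yes.

Define
$$\mathcal I(\kappa)=\int_e^\infty\sqrt{\frac{\kappa(r)}{\log r}}\;\frac{dr}{r}.$$

**Theorem 2 (sharp criterion).**

(a) If $\mathcal I(\kappa)<\infty$, every $\kappa$-bounded field in dimension $d\ge2$ has $-\infty<h_c<\infty$.

(b) If $\mathcal I(\kappa)=\infty$ and $d\ge3$, there is a smooth stationary $\kappa$-bounded field on $\mathbb R^d$, with non-negative covariance tending to zero, that almost surely tends to $+\infty$ along the edges of some infinite self-avoiding path of $\mathbb Z^d$. This field and its restriction to $\mathbb Z^d$ both have $h_c=+\infty$.

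Thus for $d\ge3$, decay $(\log r)^{-\gamma}$ suffices exactly when $\gamma>1$. Decay $(\log r)^{-1}(\log\log r)^{-\beta}$ suffices exactly when $\beta>2$. In particular, a mixing stationary Gaussian field can percolate at every level.

For $z\in\mathbb Z^d$ and an integer $R\ge1$, let $\mathcal C(z,R,h)$ be the event that $\{f>h\}$ contains a path from $B(z,R)$ to $\{y:|y-z|=2R\}$. Put
$$p(R,h)=\sup_z\mathbb P(\mathcal C(z,R,h)),\qquad h_*=\inf\{h:\liminf_{R\to\infty}p(R,h)=0\}.$$
Clearly $h_c\le h_*$.

**Theorem 3 (subcritical decay).** Let $f$ be $\kappa$-bounded with $\mathcal I(\kappa)<\infty$. Then $h_*<\infty$, and for each $h>h_*$ there are $c,C>0$ such that
$$p(R,h)\le C\exp\Big(-\frac{cR}{\int_0^R\kappa(r)\,dr}\Big)\qquad\text{for all }R\ge1. \tag{3}$$

The order of the exponent cannot be improved in general. It is attained by the fields of [10, Thms 1.1 and 1.4].

**Corollary 4.** Let $f$ be a stationary, isotropic, almost surely $C^3$ field on $\mathbb R^2$ such that $(f(0),f(x),\nabla f(0),\nabla f(x))$ is non-degenerate for $x\neq0$. Suppose $|\operatorname{Cov}(f(0),f(x))|\le\kappa(|x|)$ with $\mathcal I(\kappa)<\infty$. Then (3) holds for every $h>0$. In particular:

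- The decay is exponential whenever $\int_0^\infty\kappa<\infty$. This covers band-limited fields with spectral measure uniform on a disc or an annulus, where $\kappa(r)=O(r^{-3/2})$.
- For the random plane wave, whose covariance is the Bessel function $J_0(r)=O(r^{-1/2})$, we have $p(R,h)\le Ce^{-c\sqrt R}$ for every $h>0$.

We do not prove exponential decay for the random plane wave, nor $h_c=h_*$ for $d\ge3$.

### Method and credit

Theorem 1 resembles the interference control in Tóbiás's work on signal-to-interference percolation [12, §3.1], which builds on Dousse et al. [3]. There, the path loss summed over any set of distinct lattice sites is uniformly bounded. An exponential moment estimate then shows that $n$ given sites are all bad with probability at most $q^n$, despite infinite-range dependence. The remaining bounded interference is absorbed by slack in the connection threshold.

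Here covariance plays the role of path loss, $J$ is the total interference, and $\varepsilon$ is the slack. A general Gaussian field comes with no decomposition into a local part and an interference term. We absorb the interference infinitesimally, along the Gaussian interpolation of Slepian and Kahane.

Renormalisation with sprinkling is a standard technique; see [8, 11]. Lemma 6 is in the spirit of the coarse-graining of paths in [4]. Gains accumulated over many scales, as in Section 5, also appear in the work of Ding, Gwynne and Zhuang [2] on log-correlated fields in high dimensions.

## 2. Proof of Theorem 1

We may assume that the $X_a$ are centred and the $A_a$ non-empty. Let $\lambda=\varepsilon/J$ and $0<\eta<\varepsilon/2$. Let $\xi$ be an exponential variable of rate $\lambda$. Let $V_a$ be a vector of the same dimension as $X_a$, with a smooth density and all coordinates in $[0,\eta]$. Take $\xi$, the $V_a$ and $X=(X_a)_a$ independent. Define
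$$F_a(x)=\mathbb P(x+V_a+\xi\in A_a).$$
The function $F_a$ is positive, increasing, and smooth with bounded derivatives. It equals $1$ on $A_a$. Since $\xi$ is memoryless, $F_a(x)\ge e^{-\lambda u}F_a(x+u)$ for scalars $u\ge0$. Hence
$$0\le w_a:=\frac{\sum_i\partial_iF_a}{F_a}\le\lambda. \tag{4}$$

Let $Y=(Y_a)_a$ be independent of $X$, with independent blocks $Y_a\overset{d}=X_a$. Put $F(x)=\prod_aF_a(x_a)$ and
$$Z_t=\sqrt t\,X+\sqrt{1-t}\,Y+(1-t)\varepsilon/2,\qquad \Phi(t)=\mathbb EF(Z_t).$$
The covariances of $X$ and $Y$ agree within blocks. So Gaussian integration by parts gives, for $0<t<1$,
$$\Phi'(t)=\frac12\,\mathbb E\Big[\sum_{a\ne b}\sum_{i,j}\operatorname{Cov}(X_{a,i},X_{b,j})\,\partial_{a,i}\partial_{b,j}F-\varepsilon\sum_{a,i}\partial_{a,i}F\Big],$$
with all functions evaluated at $Z_t$. For $a\neq b$, the derivatives $\partial_{a,i}\partial_{b,j}F$ are non-negative, and their sum over $i,j$ is $Fw_aw_b$. Therefore
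$$\Phi'(t)\le\frac12\,\mathbb E\Big[F\sum_aw_a\Big(\sum_{b\ne a}\kappa_{ab}w_b-\varepsilon\Big)\Big]\le0,$$
because (4) gives $\sum_{b\ne a}\kappa_{ab}w_b\le\lambda J=\varepsilon$. It follows that
$$\mathbb P(X_a\in A_a\ \forall a)\le\Phi(1)\le\Phi(0)=\prod_a\mathbb P(X_a+\varepsilon/2+V_a+\xi\in A_a).$$
Each factor is at most $\mathbb P(X_a+\varepsilon\in A_a)+e^{-\lambda(\varepsilon/2-\eta)}$. Letting $\eta\to0$ proves (2).

For continuous fields, approximate each $X_a$ uniformly by $X_a^{(k)}=\sum_iX_a(x_i)\chi_i$, where $(\chi_i)$ is a finite continuous partition of unity with mesh tending to zero as $k\to\infty$. This interpolation is increasing in the sampled values and preserves constants. Apply (2) to the events $\{X_a^{(k)}+\eta\in A_a\}$, with $\varepsilon-2\eta$ in place of $\varepsilon$. Then let $k\to\infty$, followed by $\eta\to0$. ∎

## 3. Proof of Theorem 2(a)

Paths in $\mathbb R^d$ are continuous, and paths in $\mathbb Z^d$ are nearest-neighbour paths. The lattice arguments apply equally to *$*$-paths*, whose steps have sup norm one.

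We use two elementary facts. First, splitting the integral at the points $ba^{2^n}$ shows that, for any $a>1$ and $b>0$,
$$\mathcal I(\kappa)<\infty\iff\sum_n\sqrt{2^n\kappa(ba^{2^n})}<\infty. \tag{5}$$
In particular, $\mathcal I(\kappa)<\infty$ implies $\kappa(r)\log r\to0$.

Second, $\mathcal C(y,L,h)$ is increasing and depends only on $f$ in $B(y,2L)$. It occurs whenever a path in $\{f>h\}$ of diameter at least $4L$ meets $B(y,L)$.

**Proposition 5.** If $f$ is $\kappa$-bounded and $\mathcal I(\kappa)<\infty$, then $h_*<\infty$, and $p(R,h)=O(R^{-3d/2})$ for every $h>h_*$.

*Proof.* Let $\ell\ge1000$ and $L\ge1$ be integers. A path realising $\mathcal C(z,\ell L,h+\varepsilon)$ has points at distances $\ell L$, $(\ell+7)L$ and $(\ell+14)L$ from $z$. Round them to nearest points $y_1,y_2,y_3$ of $z+L\mathbb Z^d$.

The three events $\mathcal C(y_a,L,h+\varepsilon)$ occur, and the boxes $B(y_a,2L)$ are at mutual distance at least $L$. There are at most $(5\ell)^{3d}$ possible triples. Theorem 1 with $J=2\kappa(L)$ gives
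$$p(\ell L,h+\varepsilon)\le(5\ell)^{3d}\Big(p(L,h)+e^{-\varepsilon^2/(4\kappa(L))}\Big)^3 .$$
Since $8\cdot5^{3d}\le\ell^d$, we obtain
$$p(L,h)\le\ell^{-4d}\ \Longrightarrow\ p\Big(\ell L,\ h+4\sqrt{d\,\kappa(L)\log\ell}\Big)\le\ell^{-8d}. \tag{6}$$

Suppose that
$$L_0\ge1000\quad\text{and}\quad p(L_0,h_0)\le1000^{-4d}. \tag{7}$$
Set $\ell_n=1000^{2^n}$ and $L_n=L_0\ell_n/1000$, so that $L_{n+1}=\ell_nL_n$. Let
$$\eta(L_0)=4\sum_{n\ge0}\sqrt{d\,\kappa(L_n)\log\ell_n}.$$
By (5) this sum is finite. By dominated convergence it tends to zero as $L_0\to\infty$.

Iterating (6) gives $p(L_n,h)\le\ell_n^{-4d}$ for all $n$ and all $h\ge h_0+\eta(L_0)$. If $4L_n\le R<4L_{n+1}$, cover $B(z,R)$ by $C\ell_n^d$ boxes of radius $L_n$. This gives
$$p(R,h)\le C\ell_n^{-3d}\le C'R^{-3d/2}.$$

Markov's inequality gives $p(1000,h_0)\le C\mu(f)/h_0$ for $h_0>0$. So (7) holds with $L_0=1000$ and $h_0$ large, and hence $h_*<\infty$. Finally, given $h>h_*$, pick $h_0\in(h_*,h)$. Then (7) holds for arbitrarily large $L_0$, and we choose one with $\eta(L_0)<h-h_0$. ∎

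This proves $h_c\le h_*<\infty$.

For the lower bound, apply Proposition 5 to $-f$ restricted to a coordinate plane, using $*$-paths in the lattice case. We get an $h$ such that any axis-parallel $2^{n+1}\times2^n$ rectangle in that plane is crossed the short way by $\{f<-h\}$ with probability $O(2^{-3n})$.

If there is no such crossing, planar duality gives a crossing the long way in $\{f>-h-1\}$. In the continuum, apply lattice duality at level $-h-\frac12$, on a grid so fine that $f$ oscillates by less than $\frac12$ on each square.

Consider the rectangles $[0,2^{n+1}]\times[0,2^n]$ for even $n$ and $[0,2^n]\times[0,2^{n+1}]$ for odd $n$. By Borel–Cantelli, all but finitely many are crossed the long way. Consecutive crossings intersect, so $h_c\ge-h-1$. ∎

## 4. Proofs of Theorem 3 and Corollary 4

An *$r$-arm* is a $*$-path in $\mathbb Z^d$ stopped when it first reaches distance $r$ from its start. We extract from every arm a subset that has small interference and can be chosen in few ways.

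**Lemma 6.** There is $C_0=C_0(d)\ge1$ with the following property. For every integer $m\ge50$ there are an integer $s\in[m/200,m]$ and a family $\mathcal S_m$ of at most $C_0^s$ subsets of $\mathbb Z^d$, each of size $s$, such that:

1. every $m$-arm from $0$ contains a member of $\mathcal S_m$;
2. distinct points of any $S\in\mathcal S_m$ are at distance at least $5$;
3. $|S\cap B(w,r)|\le C_0r$ for all $S\in\mathcal S_m$, $w\in\mathbb Z^d$ and $r\ge1$.

*Proof.* Let $r_{-1}=5$ and $r_{j+1}=r_j^2$.

*Splitting an arm.* Consider an $r$-arm starting at $x$, and an integer $b$ with $b(r_j+r_{j-1})\le r$. For $0\le i<b$, put $t_i=i(r_j+r_{j-1})$. Follow the arm from its last visit to $\{|y-x|=t_i\}$ until it has moved distance $r_j$. This gives an $r_j$-arm inside the shell $t_i\le|y-x|\le t_i+r_j$. Call these $b$ arms the *children*. They are at mutual distance at least $r_{j-1}$.

*Construction.* Choose $n\ge0$ with $2r_n\le m<2r_{n+1}$. Regard the given $m$-arm as the only arm of level $n+1$. Split it into $\lfloor m/(2r_n)\rfloor$ children that are $r_n$-arms; these have level $n$. For $j=n-1,\dots,0$, split each arm of level $j+1$ into $r_j-r_{j-1}$ children that are $r_j$-arms; these have level $j$. This is allowed because $(r_j-r_{j-1})(r_j+r_{j-1})\le r_{j+1}$.

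By downward induction, distinct arms of level $j$ are at distance at least $r_{j-1}$. Let $S$ be the set of starting points of the arms of level $0$, and let $\mathcal S_m$ consist of all sets obtained in this way. Properties 1 and 2 hold.

An arm of level $j\le n$ contains
$$s_j=\prod_{i=0}^{j-1}(r_i-r_{i-1})=\frac{r_j}{25}\prod_{i=0}^{j-1}\Big(1-\frac1{r_{i-1}}\Big)\in[r_j/50,\ r_j]$$
points of $S$. Thus $s=|S|=\lfloor m/(2r_n)\rfloor s_n$ depends only on $m$ and lies in $[m/200,m]$.

*Counting.* There are $s/s_j\le50s/r_j$ arms of level $j$. Each starts within distance $2r_{j+1}$ of the start of its parent. Hence
$$\log|\mathcal S_m|\le50\,ds\sum_{j\ge0}\frac{\log(5r_{j+1})}{r_j}\le Cs.$$

*Property 3.* If $2r<r_0$, the ball has at most $25^d$ lattice points. If $2r\ge r_{n+1}$, then $s\le m\le4r$. Otherwise $r_j\le2r<r_{j+1}$ for some $0\le j\le n$.

Because children lie in disjoint shells, the ball meets at most $2r/r_i+2$ children of any arm of level $i+1$. It therefore meets at most three arms of level $j+1$. Indeed, if $j=n$ there is only one such arm, and if $j<n$ the ball meets at most one arm of level $j+2$.

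Each of these arms has at most $2r/r_j+2\le6r/r_j$ children meeting the ball. Each child contains at most $r_j$ points of $S$. So $|S\cap B(w,r)|\le18r$. ∎

**Proof of Theorem 3.** We already know that $h_*<\infty$. Write $\Psi(R)=\int_0^R\kappa$. Fix $h'\in(h_*,h)$ and put $\varepsilon=h-h'$. By Proposition 5, we can fix $A$ so large that
$$C_0\Big(p(L,h')+e^{-\varepsilon^2A/(10C_0)}\Big)\le e^{-1}\qquad\text{for all }L\ge A\Psi(1). \tag{8}$$
Let $L=\lceil A\Psi(R)\rceil$ and $m=\lfloor R/L\rfloor-1$. Since $\Psi(R)=o(R)$, for large $R$ we have $m\ge50$ and $m\ge cR/\Psi(R)$.

Suppose a path realises $\mathcal C(z,R,h)$. The set of $w\in\mathbb Z^d$ for which it meets $L(w+[0,1)^d)$ is $*$-connected, and $\mathcal C(Lw,L,h)$ occurs for every such $w$. This set contains an $m$-arm whose starting point $w_0$ has at most $(3m)^d$ possible values. So it contains $w_0+S$ for some $S\in\mathcal S_m$.

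Fix $w_0$ and $S$. For distinct $w,w'\in w_0+S$, the boxes $B(Lw,2L)$ and $B(Lw',2L)$ are at distance at least $L|w-w'|/5$, by property 2. By property 3, the $i$-th nearest other point to $w$ is at distance at least $i/C_0$. The total interference at any box is therefore at most
$$\sum_{i=1}^{s}\kappa\Big(\frac{iL}{5C_0}\Big)\le\frac{5C_0}{L}\,\Psi(R)\le\frac{5C_0}{A}.$$
Theorem 1 with $J=5C_0/A$, a union bound and (8) give $p(R,h)\le(3m)^de^{-m/200}$. This implies (3). ∎

**Proof of Corollary 4.** We use the following consequence of [9, Thm 1.7]. Suppose $f$ satisfies the stationarity, isotropy, smoothness and non-degeneracy assumptions of the corollary, and $|\operatorname{Cov}(f(0),f(x))|\log|x|\to0$. Then, for all $h,a>0$, the probability that $\{f\ge h\}$ crosses $[0,R]\times[0,aR]$ from left to right tends to zero as $R\to\infty$.

The decay hypothesis follows from (5). The event $\mathcal C(0,R,h)$ forces one of four $R\times4R$ rectangles to be crossed the short way. Hence $h_*\le0$, and Theorem 3 applies. ∎

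## 5. Proof of Theorem 2(b)

The field will be $f=\sum_k\sigma_kg_k$. The $g_k$ are independent and have geometrically growing ranges, while $\sum\sigma_k^2<\infty$ and $\sum\sigma_k=\infty$. We construct an infinite path along which $g_k\ge1$ for more and more indices $k$.

We use the Borell–TIS inequality [1, Thm 2.1.1]: a bounded centred Gaussian process $G$ with variances at most $v$ satisfies $\mathbb P(\sup G>\mathbb E\sup G+u)\le e^{-u^2/(2v)}$ for $u>0$.

### 5.1 The fields $g_k$

Let $U$ be a smooth stationary field on $\mathbb R^d$ with variance one, whose covariance is non-negative and vanishes for $|x|\ge1$. For example, convolve white noise with a suitable non-negative bump function. For a large integer $N$, put
$$t=\sqrt{\log N},\quad D=\lceil\log N\rceil,\quad W=14(D+3)^3,\quad M=WN^2,\quad L_k=M^k .$$
For $i=1,2,3$, let $T_i$ be the linear map that multiplies coordinate $i$ by $N$ and all other coordinates by $1/D$. Using independent copies $U_{k,i}$ of $U$, define for $k\ge1$
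$$u_{k,i}(x)=U_{k,i}(T_ix/L_k),\qquad g_k=u_{k,1}+u_{k,2}+u_{k,3}.$$
The covariance of $u_{k,i}$ takes values in $[0,1]$ and vanishes for $|x|\ge DL_k$.

All the geometry takes place in $\mathbb R^3\times\{0\}^{d-3}$, identified with $\mathbb R^3$. For $z\in\mathbb Z^3$, we call $L_k(z+[0,1]^3)$ a *$k$-block* and $N^{-2}L_k(z+[0,1]^3)$ a *$k$-cell*. In both cases $z_1,z_2,z_3$ are its *coordinates*. A $k$-block consists of $N^6$ $k$-cells, and a $k$-cell consists of $W^3$ $(k-1)$-blocks.

For a block or cell $Q$, let $Q^+$ be the concentric cube with three times the side. *Adjacent* means sharing a face. Put $\Lambda_k=[-L_k,L_k]^3$.

A *junction* of a $k$-block $Q$ is a $k$-cell $b\subset Q$ such that, for each $i=1,2,3$:

- $u_{k,i}\ge-2t$ on $Q^+$;
- $u_{k,i}\ge5t/4$ on every $k$-cell in $Q^+$ with the same $i$-th coordinate as $b$.

**Lemma 7.** A $k$-block has no junction with probability at most $N^{-1+o(1)}$ as $N\to\infty$, uniformly in $k\ge1$.

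*Proof.* By scaling and stationarity, take $L_k=1$ and $Q=[0,1]^3$. The box $T_iQ^+$ is covered by $3N$ unit cubes. By Borell–TIS, outside an event of probability at most
$$3Ne^{-(2t-C)^2/2}+CNe^{-c\log^2N}=N^{-1+o(1)},$$
we have $U_{k,i}\ge-2t$ and $\|\nabla U_{k,i}\|_1\le\log N$ on $T_iQ^+$.

The values $u_{k,i}(je_i/N)$, $0\le j<N$, are independent standard Gaussians. Each exceeds $4t/3$ with probability $N^{-8/9+o(1)}$. So, outside an event of probability $\exp(-N^{1/9+o(1)})$, the value at some index $j_i$ exceeds $4t/3$.

Suppose all these events hold for $i=1,2,3$. Let $b$ be the cell with coordinates $(Nj_1,Nj_2,Nj_3)$. If $x$ lies in a cell of $Q^+$ with $i$-th coordinate $Nj_i$, then $|T_ix-j_ie_i|\le2/D$. Hence $u_{k,i}(x)\ge4t/3-2\ge5t/4$ for large $N$. ∎

### 5.2 Good blocks

Call a $k$-block *exempt* if it lies in $\Lambda_{2k}$. All $0$-blocks are *good*. For $k\ge1$, a $k$-block $Q$ is *good* if both of the following hold, and *bad* otherwise.

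- **(G1)** $Q$ is exempt or has a junction.
- **(G2)** For every $k$-cell $c\subset Q$, the cube $c^+$ contains fewer than $W$ bad $(k-1)$-blocks.

Every $(k-1)$-block $Q'$ examined in (G2) satisfies $(Q')^+\subset Q^+$. By induction, the state of $Q$ depends only on the fields $u_{j,i}$, $j\le k$, restricted to $Q^+$. So distinct $k$-blocks whose coordinate vectors are congruent modulo $D+3$ have mutually independent states.

**Lemma 8.** If $N$ is large enough, then almost surely, for all large $m$, every $m$-block in $\Lambda_{m+1}$ is good.

*Proof.* Suppose every $(k-1)$-block examined in (G2) is bad with probability at most $\beta\le N^{-1/2}$. If (G2) fails, some $c^+$ contains $W$ bad blocks. By the choice of $W$, fourteen of them are congruent modulo $D+3$. Since $W=N^{o(1)}$, for large $N$ we get
$$\mathbb P(\text{(G2) fails})\le N^6(3W)^{42}\beta^{14}\le N^{-1/2}(3W)^{42}\beta\le\beta/2. \tag{9}$$
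By Lemma 7, (G1) fails with probability at most $N^{-1/2}/2$ for large $N$. By induction on $k$, every block is bad with probability at most $N^{-1/2}$.

Now let $Q\subset\Lambda_{m+1}$ be an $m$-block. All blocks entering the recursive definition of its state lie in $Q^+\subset\Lambda_{m+2}$. They are therefore exempt at each of the $\lfloor m/2\rfloor$ levels $k$ with $(m+2)/2\le k\le m$. Applying (9) at these levels gives $\mathbb P(Q\text{ is bad})\le2^{-\lfloor m/2\rfloor}$. There are $(2M)^3$ choices of $Q$, so Borel–Cantelli applies. ∎

Fix such an $N$, also large enough that $t\ge2$.

### 5.3 The path

Let $H_0=\mathbb R^3$ and
$$H_k=\{x\in\mathbb R^3:\ \text{for each }1\le j\le k,\text{ either }g_j(x)\ge1\text{ or }x\in\Lambda_{2j+1}\},\qquad H=\bigcap_kH_k .$$
A *lattice path in a set* is a nearest-neighbour path of $\mathbb Z^3$ whose edges, viewed as segments, lie in that set.

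**Lemma 9.** One can assign a point $\pi(Q)\in Q\cap\mathbb Z^3$ to each good block $Q$ so that the following hold.

1. If $Q,Q'$ are adjacent good $k$-blocks, a lattice path in $(Q\cup Q')\cap H_k$ joins $\pi(Q)$ to $\pi(Q')$.
2. If $Q$ is a good $k$-block with $k\ge1$, then $\pi(Q)=\pi(Q'')$ for some good $(k-1)$-block $Q''\subset Q$.

*Proof.* The *three-leg route* from $v\in\mathbb Z^3$ to $v'\in\mathbb Z^3$ is
$$(v_1,v_2,v_3)\to(v_1',v_2,v_3)\to(v_1',v_2',v_3)\to(v_1',v_2',v_3'),$$
with straight legs. It stays in any axis-parallel box containing both endpoints. Each of its points has at least two coordinates that each agree with the corresponding coordinate of $v$ or of $v'$. We use such routes for blocks and for cells.

For $k=0$, take $\pi(z+[0,1]^3)=z$. Now let $k\ge1$, and assume the lemma at level $k-1$.

*Joining adjacent cells.* Let $c$ be a $k$-cell of a good $k$-block. It has $W$ layers of $(k-1)$-blocks in each direction. By (G2), we can choose a $(k-1)$-block $a(c)\subset c$ whose $i$-th coordinate, for each $i$, differs from that of every bad $(k-1)$-block in $c^+$. In particular, $a(c)$ is good.

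Let $c,c'$ be two such cells that are adjacent. The three-leg route of $(k-1)$-blocks from $a(c)$ to $a(c')$ stays in $c\cup c'\subset c^+\cap(c')^+$. Each block on it shares a coordinate with $a(c)$ or $a(c')$, so it is good. By induction,
$$\pi(a(c))\text{ and }\pi(a(c'))\text{ are joined by a lattice path in }(c\cup c')\cap H_{k-1}. \tag{10}$$

*Joining adjacent blocks.* For a good $k$-block $Q$, let $b(Q)$ be any $k$-cell of $Q$ if $Q$ is exempt, and a junction of $Q$ otherwise. Put $\pi(Q)=\pi(a(b(Q)))$. This gives assertion 2.

For adjacent good $Q,Q'$, follow the three-leg route of cells from $b(Q)$ to $b(Q')$, applying (10) at each step. This gives a lattice path in $H_{k-1}$ that stays inside the cells of the route. These cells lie in $Q\cup Q'\subset Q^+\cap(Q')^+$.

If $Q$ or $Q'$ is exempt, then $Q\cup Q'\subset\Lambda_{2k+1}$, so the path lies in $H_k$. Otherwise $b(Q)$ and $b(Q')$ are both junctions. Then on each cell of the route, two of the three fields $u_{k,i}$ are at least $5t/4$, and the third is at least $-2t$. So $g_k\ge t/2\ge1$ there, and again the path lies in $H_k$. ∎

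By Lemmas 8 and 9, for every large $m$, the points $\pi(Q)$ of all $m$-blocks $Q\subset\Lambda_{m+1}$ are joined by lattice paths in $\Lambda_{m+1}\cap H_m$. This set is contained in $H$, because $\Lambda_{m+1}\subset\Lambda_{2j+1}$ for $j>m$.

By assertion 2, the point $\pi([0,L_{m+1}]^3)$ belongs both to the collection at level $m$ and to the collection at level $m+1$. So the union of all these paths is connected. It is also unbounded. By König's lemma,
$$\text{almost surely, }H\text{ contains an infinite self-avoiding lattice path.} \tag{11}$$

### 5.4 The coefficients

Let $\alpha_k=\min\{\kappa(DL_k),1/k\}$, which is non-increasing and tends to zero. Since $\mathcal I(\kappa)=\infty$, (5) gives
$$\sum_{i\ge1}\sqrt{2^i\alpha_{2^i}}=\sum_{i\ge1}\min\Big\{\sqrt{2^i\kappa(DM^{2^i})},\,1\Big\}=\infty .$$
Put $\Delta_i=\alpha_{2^i}-\alpha_{2^{i+1}}$. Define $\sigma_1=0$ and
$$\sigma_k=\sqrt{\frac{\Delta_i}{3\cdot2^{i-1}}}\qquad\text{for }2^{i-1}<k\le2^i,\ i\ge1 .$$
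Telescoping gives
$$3\sum_{j\ge k}\sigma_j^2\le\alpha_k\qquad\text{for all }k\ge1. \tag{12}$$
On the other hand, $\sqrt{\alpha_{2^i}}\le\sum_{l\ge i}\sqrt{\Delta_l}$. Therefore
$$\infty=\sum_{i\ge1}\sqrt{2^i\alpha_{2^i}}\le4\sum_{l\ge1}\sqrt{2^l\Delta_l}=4\sqrt6\,\sum_k\sigma_k . \tag{13}$$

Define $f=\sum_k\sigma_kg_k$ on $\mathbb R^d$. The derivatives of $g_k$ of any fixed order have variances bounded uniformly in $k$. So this series of independent terms converges almost surely in every local Sobolev space, and $f$ is a smooth stationary field.

Its covariance is non-negative. Given $x$, let $k\ge1$ be the least index with $DL_k>|x|$. By (12),
$$\operatorname{Cov}(f(0),f(x))\le3\sum_{j\ge k}\sigma_j^2\le\alpha_k\le\kappa(|x|).$$
So $f$ is $\kappa$-bounded, and its covariance tends to zero.

It remains to control the tail $\varphi_k=\sum_{j>k}\sigma_jg_j$. Its variance is at most $1/k$, by (12). Since $f-\varphi_k$ is centred and independent of $\varphi_k$, Jensen's inequality gives $\mu(\varphi_k)\le\mu(f)$. Borell–TIS and a union bound over unit cubes yield
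$$\mathbb P\Big(\sup_{\Lambda_{2k+3}}|\varphi_k|>\mu(f)+u\Big)\le16\,M^{6k+9}e^{-ku^2/2}.$$
This is summable in $k$ for $u=4\sqrt{\log M}$. Hence, almost surely, for all large $k$ and all $x\in H\cap(\Lambda_{2k+3}\setminus\Lambda_{2k+1})$,
$$f(x)=\sum_{j\le k}\sigma_jg_j(x)+\varphi_k(x)\ \ge\ \sum_{j\le k}\sigma_j-\mu(f)-u .$$
By (13), the right-hand side tends to $+\infty$. So $f$ tends to $+\infty$ along the path in (11). ∎
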